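\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\defe}{\mathrm{def}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[The dimension formula for affine Deligne-Lusztig varieties]{A short proof of the dimension formula for affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Rapoport's dimension formula for affine Deligne-Lusztig varieties in the affine Grassmannian of a split group. It treats all $b$ and $\mu$ at once, using Lang's theorem and the Mirkovi\'c-Vilonen dimension formula. The defect of $b$ appears as the minimal length of a Coxeter element.
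\end{abstract}
\maketitle

\section{Introduction}
Fix a finite field $k$ with algebraic closure $\overline{k}$, and put $F=k((t))$, $L=\overline{k}((t))$ and $\OO=\overline{k}[[t]]$. The Frobenius $\sigma$ of $\overline{k}/k$ acts on $L$ through the coefficients.

Consider a split connected reductive $k$-group $G$ with a Borel subgroup $B$ and a split maximal torus $A\subseteq B$. We write $W$ for the Weyl group, $2\rho$ for the sum of the positive roots, and $t^{\lambda}=\lambda(t)$ for $\lambda\in X_*(A)$. Put $K=G(\OO)$. An element $b\in G(L)$ and a dominant $\mu\in X_*(A)$ determine the affine Deligne-Lusztig variety
$$X_{\mu}(b)=\{gK\mid g^{-1}b\sigma(g)\in Kt^{\mu}K\},$$
a locally closed subset of the affine Grassmannian $X=G(L)/K$. Its dimension is the supremum of the dimensions of its intersections with finite unions of $K$-orbits. Since $gX_{\mu}(b)=X_{\mu}(gb\sigma(g)^{-1})$, we are free to replace $b$ by a $\sigma$-conjugate.

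Let $\nu\in X_*(A)_{\mathbb{Q}}$ be the dominant Newton point of $b$, and let $J$ be the $\sigma$-centralizer of $b$. This is a reductive $F$-group with $J(F)=\{g\in G(L)\mid b\sigma(g)=gb\}$. The defect of $b$ is the difference of $F$-ranks $\defe_G(b)=\rk_FG-\rk_FJ$.

\begin{thm}\label{main}
If $X_{\mu}(b)\neq\emptyset$, then
$$\dim X_{\mu}(b)=\langle\rho,\mu-\nu\rangle-\frac12\defe_G(b).$$
\end{thm}

This formula was conjectured by Rapoport \cite{R} and put into the above form by Kottwitz \cite{K2}. Its original proof has two parts. G\"ortz, Haines, Kottwitz, and Reuman \cite{GHKR} reduce it to superbasic elements of $GL_h(L)$ by computing the fibre dimensions of a map to the affine Grassmannian of a Levi subgroup. Viehmann \cite{V} settles the superbasic case. She refines the semi-modules of de Jong and Oort \cite{dJO} to extended semi-modules, constructs coordinates on the resulting strata, and bounds the number of coordinates combinatorially. Hamacher \cite{H} extends both parts to unramified groups. Zhu \cite[3.1]{Z}, working in mixed characteristic, uses convolution to reduce further to minuscule $\mu$ for Weil restrictions of $GL_h$, where the formula was already known.

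The proof given here replaces both parts by a single argument, without coordinates on strata and without a reduction to special $G$, $b$ or $\mu$. Apart from the structure theory of reductive groups, it uses Kottwitz's classification of $\sigma$-conjugacy classes and two standard facts on semi-infinite orbits (Proposition \ref{mv}). The main one, the formula of Mirkovi\'c and Vilonen, already underlies the case $b\in A(L)$ in \cite{GHKR}. We assume no result about affine Deligne-Lusztig varieties.

The argument runs as follows. We represent $b$ as a translation times a Coxeter element $c$ of a Levi subgroup of semisimple rank $\defe_G(b)$. We then cover $X_{\mu}(b)$ by translates of varieties $\cS_y$ indexed by certain regular vectors $y\in X_*(A)_{\mathbb{R}}$. Lang's theorem removes the Frobenius from the definition of $\cS_y$, and leaves a subvariety of a Mirkovi\'c-Vilonen intersection. The main observation is that this intersection also contains a family of pairwise disjoint translates of the subvariety. This gives
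\begin{equation}\label{intro}
\dim\cS_y\leq\langle\rho,\mu-\nu\rangle-\frac12\ell(y),
\end{equation}
where $\ell(y)$ is the length of $c$ with respect to the Weyl chamber of $y$. Clearly $c$ is not a product of fewer than $\defe_G(b)$ reflections, and for a suitable $y$ both estimates are equalities.

Several ingredients come from earlier work. The combination of a Lang map with the Mirkovi\'c-Vilonen formula is that of \cite[Section 2]{GHKR}. The use of a maximal coweight for a Levi subgroup, and the fact that only root systems of type $A$ occur, go back to \cite[Section 5]{GHKR}. The vector that gives equality is modelled on the semi-module of dominant type in \cite{V}. The closest work is that of Nie \cite{N} on irreducible components, which builds on \cite{HV}. It uses essentially the same orbits and Weyl chambers, and relates them to Mirkovi\'c-Vilonen cycles, but takes Theorem \ref{main} as an input. Coxeter elements occur in the resulting description of the components for superbasic $b$, compare \cite{S}. What appears to be new is the direct proof of (\ref{intro}) for all $b$ and $\mu$, in particular Claim 2 in the proof of Theorem \ref{strata}.

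\section{Notation and conventions}

Varieties are identified with their sets of $\overline{k}$-points, and $\dim\emptyset=-\infty$. Let $x_{\lambda}=t^{\lambda}K\in X$. We fix a $W$-invariant Euclidean norm on $V=X_*(A)_{\mathbb{R}}$ and view roots as linear forms on $V$. The root subgroup of $\alpha$ is $U_{\alpha}\cong\mathbb{G}_a$. The stabilizer of $x_{\lambda}$ in $U_{\alpha}(L)$ is $U_{\alpha}(t^{\alpha(\lambda)}\OO)$.

Let $\Sigma(\mu)$ be the set of $\lambda\in X_*(A)$ that lie in the convex hull of $W\mu$ and are congruent to $\mu$ modulo the coroot lattice. It is finite and $W$-stable, and its elements outside $W\mu$ have smaller norm than $\mu$.

\begin{prop}\label{mv}
Let $U$ be the unipotent radical of any Borel subgroup containing $A$, and let $2\rho_U$ be the sum of its roots.
\begin{enumerate}
\item The intersection $U(L)x_{\lambda}\cap Kx_{\mu}$ is nonempty if and only if $\lambda\in\Sigma(\mu)$. It then has dimension $\langle\rho,\mu\rangle+\langle\rho_U,\lambda\rangle$.
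\item If $\lambda\in W\mu$, this intersection is $U(\OO)x_{\lambda}$.
\end{enumerate}
\end{prop}

Translating by $W$ one may assume $U\subset B$. Then (1) is \cite[Theorem 3.2]{MV}, see \cite[Proposition 2.14.1]{GHKR} for our base field, and (2) is \cite[Lemme 5.2]{NP}.

All Levi subgroups are assumed to contain $A$. For a Levi subgroup $M$ let $\Phi_M$, $W_M$ and $Q_M$ be its root system, Weyl group and coroot lattice. We have $V=V_M\oplus V^M$, where $V_M$ is spanned by $Q_M$ and $V^M$ is the common kernel of the roots of $M$. Let $\kappa_M:M(L)\to X_*(A)/Q_M$ be the homomorphism that sends $M(\OO)t^{\lambda}M(\OO)$ to $\lambda+Q_M$. It is trivial on root subgroups. We use the following results of Kottwitz (\cite[Sections 5 and 6]{K1}, see also \cite{K3} for function fields).
\begin{itemize}
\item Every element of $M(L)$ is $\sigma$-conjugate in $M(L)$ to a basic element of a Levi subgroup of $M$. Here basic means that the Newton point is central.
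\item Two basic elements of $M(L)$ with the same image under $\kappa_M$ are $\sigma$-conjugate. Their Newton point is the projection of this image to $V^M$.
\item The group $J_L$ is canonically a subgroup of $G_L$, namely the centralizer of the Newton homomorphism of $b$.
\end{itemize}

From now on let $M$ be a Levi subgroup of minimal semisimple rank $r$ among those containing a $\sigma$-conjugate of $b$. We may assume that $b\in M(L)$. By minimality, $b$ is basic in $M$.

\begin{lemma}\label{defect}
We have $r=\defe_G(b)$.
\end{lemma}
\begin{proof}
The maximal central torus of $M$ is an $F$-split torus of $J$, so $\defe_G(b)\leq r$. Conversely, let $S$ be a maximal $F$-split torus of $J$. After passing to a suitable $\sigma$-conjugate $b'$ of $b$ we have $S_L\subseteq A_L$. The elements $t^{\chi}$ with $\chi\in X_*(S)$ lie in $J(F)$ and are fixed by $\sigma$, so they commute with $b'$. They are Zariski dense in $S_L$. Thus $b'$ lies in the centralizer of $S_L$, a Levi subgroup of semisimple rank at most $\dim A-\dim S=\defe_G(b)$.
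\end{proof}

Choose a generic vector of $V^M$ close to the Newton point of $b$ in $M$, and conjugate $(M,b)$ by an element of $W$ that makes this vector dominant. Then $M$ is the Levi factor of a parabolic subgroup $P=NM\supseteq B$, and the Newton point of $b$ in $M$ is $\nu$. In particular, $\alpha(\nu)=0$ for $\alpha\in\Phi_M$, and $\alpha(\nu)\geq0$ for $\alpha$ in the set $\Phi_N$ of roots of $N$.

Let $\Gamma\subseteq X_*(A)$ be the coset $\kappa_M(b)$. It is $W_M$-stable and contained in $\nu+V_M$. For each $w\in W_M$ we fix a representative $\dot w\in M(k)$.

\begin{lemma}\label{rep}
Let $w\in W_M$ and $y\in V$ be such that $\gamma=wy-y+\nu$ lies in $\Gamma$. Then $t^{\gamma}\dot w$ is $\sigma$-conjugate to $b$.
\end{lemma}
\begin{proof}
If $j$ is the order of $\dot w$, then $(t^{\gamma}\dot w\sigma)^j=t^{j\nu}\sigma^j$. So $t^{\gamma}\dot w$ is basic in $M$, and it has the same image under $\kappa_M$ as $b$.
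\end{proof}

\section{Admissible vectors}
This section introduces the vectors that index the pieces of $X_{\mu}(b)$. Fix a Coxeter element $c\in W_M$. It is a product of $r$ reflections, and $c-1$ is invertible on $V_M$.

\begin{definition}
A vector $y\in V$ is \emph{admissible} if $\alpha(y)>0$ for all $\alpha\in\Phi_N$ and if
$$\gamma=cy-y+\nu$$
lies in $\Gamma$. We call $\gamma$ the \emph{type} of $y$.
\end{definition}

Every $\gamma\in\Gamma$ is a type. It determines the component of $y$ in $V_M$ and puts no condition on the component in $V^M$. Hence for given $\gamma$ we can make all $\alpha(y)$ with $\alpha\in\Phi_N$ as large as we like. A statement holds for \emph{deep} $y$ of type $\gamma$ if it holds as soon as these numbers are large enough.

\begin{remark}\label{semi}
Let $M=G=GL_h$, let $\nu=(\frac mh,\dotsc,\frac mh)$ with $m>0$ prime to $h$, and let $(cy)_i=y_{i+1}$ with indices modulo $h$. Then $hy_{i+1}+m=hy_i+h\gamma_i$. If $y_1=0$ and all $\gamma_i\geq0$, the set $\bigcup_i(hy_i+h\mathbb{N})\subset\mathbb{Z}$ is stable under addition of $m$ and $h$. So it is a semi-module in the sense of \cite{V}.
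\end{remark}

\begin{lemma}\label{regular}
If $y$ is admissible, then $\alpha(y)\notin\mathbb{Z}$ for all $\alpha\in\Phi_M$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the type of $y$. Suppose that $\alpha(y)\in\mathbb{Z}$, and let $w=cs_{\alpha}$. Then $\gamma'=wy-y+\nu=\gamma-\alpha(y)c\alpha^{\vee}$ lies in $\Gamma$, so $t^{\gamma'}\dot w$ is $\sigma$-conjugate to $b$ by Lemma \ref{rep}. An orthogonal transformation of $V_M$ without eigenvalue $1$ has determinant $(-1)^r$, whereas $\det w=(-1)^{r+1}$. Hence $w$ fixes some nonzero $\chi\in Q_M$. Then $t^{\gamma'}\dot w$ lies in the centralizer of $\chi$ in $M$, which contradicts the minimality of $r$.
\end{proof}

Thus an admissible $y$ is regular, and $\Phi_y=\{\alpha\mid\alpha(y)>0\}$ is a system of positive roots of $G$ containing $\Phi_N$. Let $U_y$ be the corresponding maximal unipotent subgroup of $G$. We define
$$D(y)=c\Phi_y\setminus\Phi_y,\qquad \ell(y)=|D(y)|,\qquad d(y)=\sum_{\alpha\in\Phi_y}\lfloor\alpha(y)\rfloor.$$
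As $c$ preserves $\Phi_N$, we have $D(y)\subseteq\Phi_M$. So $\ell(y)$ is the length of $c\in W_M$ with respect to the positive system $\Phi_y\cap\Phi_M$, and depends only on the type $\gamma$ of $y$.

For $\lambda\in X_*(A)$, the vector $y+\lambda$ is admissible, of type $\gamma+c\lambda-\lambda$, provided that all roots of $N$ are positive on it. This applies to $y+\gamma=cy+\nu$, and $\Phi_{y+\gamma}=c\Phi_y$.

\begin{lemma}\label{count}
Let $y$ be admissible of type $\gamma$, and let $U=U_{y+\gamma}$. Then
$$\langle2\rho,\nu\rangle=d(y+\gamma)-d(y)=\langle2\rho_U,\gamma\rangle+\ell(y)+2\sum_{\alpha\in D(y)}\lfloor\alpha(y)\rfloor.$$
\end{lemma}
\begin{proof}
For $\alpha\in\Phi_M$ we have $(c\alpha)(y+\gamma)=\alpha(y)$, so the roots of $M$ contribute equally to $d(y+\gamma)$ and $d(y)$. The difference is therefore $\sum_{\alpha\in\Phi_N}\alpha(\gamma)$. As the sum of the roots of $N$ is $c$-invariant, this equals $\sum_{\alpha\in\Phi_N}\alpha(\nu)=\langle2\rho,\nu\rangle$.

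On the other hand, $d(y+\gamma)=\langle2\rho_U,\gamma\rangle+\sum_{\alpha\in c\Phi_y}\lfloor\alpha(y)\rfloor$. The set $c\Phi_y$ arises from $\Phi_y$ by replacing $-D(y)$ by $D(y)$. For $\alpha\in D(y)$, Lemma \ref{regular} gives $\lfloor\alpha(y)\rfloor-\lfloor-\alpha(y)\rfloor=1+2\lfloor\alpha(y)\rfloor$. This proves the second equality.
\end{proof}

\section{A covering of the affine Deligne-Lusztig variety}

Let $y$ be admissible of type $\gamma$. For each root $\alpha$ let
$$U_{\alpha,y}=U_{\alpha}(t^{-\lfloor\alpha(y)\rfloor}\OO).$$
By Lemma \ref{regular}, the groups $A(\OO)$ and $U_{\alpha,y}$ for $\alpha\in\Phi_M$ generate an Iwahori subgroup $I_y$ of $M(L)$, which depends only on $\gamma$. It normalizes the group $N_y=\prod_{\alpha\in\Phi_N}U_{\alpha,y}$. We set
$$H_y=N_yI_y,\qquad \cS_y=X_{\mu}(t^{\gamma}\dot c)\cap H_yx_0.$$

\begin{lemma}\label{orbit}
Let $\lambda\in X_*(A)$ be such that $y+\lambda$ is admissible, and let $U=U_{y+\lambda}$. Then $H_yx_{\lambda}=(H_y\cap U(L))x_{\lambda}$, this orbit has dimension $d(y+\lambda)$, and $H_y$ contains the stabilizer of $x_{\lambda}$ in $U(L)$.
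\end{lemma}
\begin{proof}
Let $U^-$ be opposite to $U$. As $N\subseteq U$, the Iwahori factorization of $I_y$ gives
$$H_y=(H_y\cap U(L))\,A(\OO)\,(H_y\cap U^-(L)),$$
where each outer factor is the product of the groups $U_{\alpha,y}$ it contains, compare \cite[6.4]{BT}. If $\alpha(y+\lambda)<0$, then $U_{\alpha,y}$ fixes $x_{\lambda}$. If $\alpha(y+\lambda)>0$, it contains $U_{\alpha}(t^{\alpha(\lambda)}\OO)$ with codimension $\lfloor\alpha(y+\lambda)\rfloor$. All three assertions follow.
\end{proof}

\begin{lemma}\label{cover}
\begin{enumerate}
\item Let $C\subset X$ be a finite union of $K$-orbits, and let $\gamma\in\Gamma$. For deep $y$ of type $\gamma$, the condition $nmx_0\in C$ with $n\in N(L)$ and $m\in M(L)$ implies $n\in N_y$.
\item We have $\dim X_{\mu}(b)=\sup\{\dim\cS_y\mid y\text{ admissible}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set of $nm\in P(L)$ with $nmx_0\in C$ is bounded, hence so are its projections to $N(L)$ and $M(L)$. This proves (1). It also shows that the elements $m$ which occur lie in finitely many double cosets $I_yt^{\lambda}M(\OO)$. By the Iwasawa decomposition, for deep $y$ the set $C$ is covered by the finitely many corresponding orbits $H_yx_{\lambda}$, and each of the vectors $y+\lambda$ is admissible. Conjugation by $t^{-\lambda}$ takes $H_y$ to $H_{y+\lambda}$ and $t^{\gamma}\dot c$ to $t^{\gamma+c\lambda-\lambda}\dot c$. As $\sigma$ fixes $t^{\lambda}$, we obtain
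$$X_{\mu}(t^{\gamma}\dot c)\cap H_yx_{\lambda}=t^{\lambda}\cS_{y+\lambda}.$$
By Lemma \ref{rep}, each $X_{\mu}(t^{\gamma}\dot c)$ with $\gamma\in\Gamma$ is a translate of $X_{\mu}(b)$. This gives both inequalities in (2).
\end{proof}

\begin{thm}\label{strata}
Let $y$ be admissible of type $\gamma$.
\begin{enumerate}
\item If $\cS_y$ is nonempty, then $\gamma\in\Sigma(\mu)$ and $\dim\cS_y\leq\langle\rho,\mu-\nu\rangle-\frac12\ell(y)$.
\item If $\gamma$ is an element of maximal norm of $\Gamma\cap\Sigma(\mu)$, then for deep $y$ we have $\dim\cS_y=\langle\rho,\mu-\nu\rangle-\frac12\ell(y)$.
\end{enumerate}
\end{thm}
\begin{proof}
We may take $b=t^{\gamma}\dot c$, so that $bx_0=x_{\gamma}$. Write $H=H_y$ and $U=U_{y+\gamma}$, and consider the varieties
$$Y=Hx_{\gamma}\cap Kx_{\mu},\qquad Z=U(L)x_{\gamma}\cap Kx_{\mu}.$$
By Lemma \ref{orbit} we have $Y\subseteq Z$, hence $U(\OO)Y\subseteq Z$.

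\medskip
{\bf Claim 1.} $\dim\cS_y=\dim Y-\langle2\rho,\nu\rangle$.

For $j\geq1$ let $H_j$ be the $j$-th congruence subgroup of $H$. It is generated by the kernel of $A(\OO)\to A(\OO/t^j)$ and the groups $U_{\alpha}(t^i\OO)$, where $\alpha$ is a root of $P$ and $i+\alpha(y)\geq j$. It is normal in $H$, and $\overline H=H/H_j$ is a connected linear algebraic group defined over $k$, with Frobenius morphism $\sigma$. We take $j$ so large that $H_j$ fixes $x_0$ and $x_{\gamma}$.

Let $\phi(g)=b\sigma(g)b^{-1}$. It maps $U_{\alpha}(t^i\OO)$ onto $U_{c\alpha}(t^{i'}\OO)$ with $i'=i+(c\alpha)(\gamma)$. If $\alpha$ is a root of $P$, then so is $c\alpha$, and
$$i'+(c\alpha)(y)=i+\alpha(y)+\alpha(\nu)\geq i+\alpha(y).$$
Hence $\phi$ maps $H$ and $H_j$ into themselves. The induced endomorphism of $\overline H$ factors through $\sigma$, so its differential is zero. By Lang's argument, the morphism
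$$f:\overline H\to\overline H,\qquad g\mapsto g^{-1}\phi(g)$$
is surjective with finite fibres. Indeed, for every $a\in\overline H$ the orbit map $g\mapsto g^{-1}a\phi(g)$ has bijective differential at $1$. So all orbits of this action are open, there is only one orbit, and the stabilizers are finite.

For $g\in H$ we have $g^{-1}b\sigma(g)x_0=f(g)x_{\gamma}$. Thus $gx_0\in\cS_y$ if and only if $f(g)x_{\gamma}\in Y$. The set of these $g$ in $\overline H$ therefore has dimension
$$\dim\cS_y+\dim\overline H-\dim Hx_0=\dim Y+\dim\overline H-\dim Hx_{\gamma}.$$
By Lemmas \ref{orbit} and \ref{count} we have $\dim Hx_{\gamma}-\dim Hx_0=\langle2\rho,\nu\rangle$, and the claim follows.

\medskip
{\bf Claim 2.} The set $U(\OO)Y$ is constructible, of dimension $\dim Y+e$ with $e=-\sum_{\alpha\in D(y)}\lfloor\alpha(y)\rfloor$.

The group $U(\OO)\cap H$ preserves $Y$. It has codimension $e$ in $U(\OO)$, because $D(y)$ is the set of roots of $U$ that are negative on $y$. Conversely, let $u\in U(\OO)$ be such that $uY$ meets $Y$. By Lemma \ref{orbit} there are $g,g'\in H\cap U(L)$ with $ugx_{\gamma}=g'x_{\gamma}$. Then $g'^{-1}ug\in U(L)$ fixes $x_{\gamma}$, and so lies in $H$ by the same lemma. Hence $u\in H$.

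For large $j$, the action of $U(\OO)$ induces a morphism $U(\OO/t^j)\times Y\to Z$ with image $U(\OO)Y$. By what we have just shown, each nonempty fibre is a copy of the image of $U(\OO)\cap H$ in $U(\OO/t^j)$. This proves the claim.

\medskip
Lemma \ref{count} says that $e=\langle\rho_U,\gamma\rangle-\langle\rho,\nu\rangle+\frac12\ell(y)$. So the two claims combine to
\begin{equation}\label{exact}
\dim\cS_y=\dim U(\OO)Y-\langle\rho_U,\gamma\rangle-\langle\rho,\nu\rangle-\tfrac12\ell(y).
\end{equation}
By Proposition \ref{mv}, the variety $Z$ has dimension $\langle\rho,\mu\rangle+\langle\rho_U,\gamma\rangle$ if $\gamma\in\Sigma(\mu)$, and is empty otherwise. As $U(\OO)Y\subseteq Z$, we obtain (1). Part (2) follows from (\ref{exact}) and the next claim.

\medskip
{\bf Claim 3.} Under the assumptions of (2) we have $U(\OO)Y=Z$.

Let $z\in Z$, and write $z=nux_{\gamma}$ with $n\in N(L)$ and $u\in(U\cap M)(L)$. The Cartan decomposition of $M(L)$ gives $ut^{\gamma}\in mt^{\delta}M(\OO)$ with $m\in M(\OO)$ and $\delta$ dominant for $M$. Applying $\kappa_M$ we see that $\delta\in\Gamma$. The point $m^{-1}z$ lies in $N(L)x_{\delta}\cap Kx_{\mu}$, so $\delta\in\Sigma(\mu)$ by Proposition \ref{mv}(1). Hence $\|\delta\|\leq\|\gamma\|$.

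We now apply Proposition \ref{mv} to $M$ and the point $ut^{\gamma}M(\OO)$. Part (1) shows that $\gamma$ lies in the convex hull of $W_M\delta$, so the inequality of norms forces $\gamma\in W_M\delta$. Part (2) then gives $ux_{\gamma}=u_0x_{\gamma}$ for some $u_0\in(U\cap M)(\OO)$. Thus the point $u_0^{-1}z\in Kx_{\mu}$ has the form $n'x_{\gamma}$ with $n'\in N(L)$. Lemma \ref{cover}(1) for $C=Kx_{\mu}$ shows that $n'\in N_y$. Therefore $u_0^{-1}z\in Y$.
\end{proof}

\section{Combinatorics}

It remains to find the minimum of $\ell(y)$.

\begin{prop}\label{attained}
Every $W_M$-orbit in $\Gamma$ contains the type of an admissible vector $y$ with $\ell(y)\leq r$.
\end{prop}
\begin{proof}
The assertion only involves the projections to $V_M$ of $y$ and of its type. Both $\ell(y)$ and $r$ are sums over the irreducible components of $\Phi_M$, and we treat one component at a time. So assume that $\Phi_M$ is irreducible.

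We first check that $\Phi_M$ is of type $A$. For $\gamma\in\Gamma$, the isometry $v\mapsto cv+\nu-\gamma$ of $V_M$ permutes the alcoves of $\Phi_M$. Its only fixed point is the projection of an admissible vector of type $\gamma$. By Lemma \ref{regular}, this point lies in the interior of an alcove. The isometry permutes the vertices of this simplex, and it does so transitively, since the barycentre of each orbit is fixed. So the extended Coxeter graph has an automorphism that is transitive on the nodes. Outside type $A$ this is impossible, as the graph is then a tree with at least three nodes.

Let $h=r+1$. We identify $V_M$ with $\{v\in\mathbb{R}^h\mid\sum v_i=0\}$ and $W_M$ with $S_h$. As $c$ is an $h$-cycle, we can number the coordinates so that $(cv)_i=v_{i+1}$, with indices modulo $h$. Choose $\gamma$ in the given orbit such that the coordinates of $\gamma-\nu$ are weakly decreasing. Let $y$ be admissible of type $\gamma$, with projection $(y_1,\dotsc,y_h)$ to $V_M$. The $y_i$ are distinct, and $y_{i+1}-y_i=(\gamma-\nu)_i$. Hence there is a $j$ with
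$$y_1<y_2<\dotsb<y_j>y_{j+1}>\dotsb>y_{h+1}=y_1.$$
We express this by saying that the cyclic permutation $\pi:y_i\mapsto y_{i+1}$ of the ordered set $\{y_1,\dotsc,y_h\}\subset\mathbb{R}$ is unimodal. By definition, $\ell(y)$ is the number of inversions of $\pi$.

The two smallest elements of a unimodal cycle $\pi$ are neighbours in the cycle. Let $s$ be the simple transposition that exchanges them. Then $s\pi$ or $\pi s$ fixes the smallest element and is the cycle obtained from $\pi$ by deleting it. This cycle is again unimodal. By induction, $\pi$ is a product of $h-1$ simple transpositions, so $\ell(y)\leq h-1=r$.
\end{proof}

\begin{lemma}\label{bound}
Every admissible $y$ satisfies $\ell(y)\geq r$.
\end{lemma}
\begin{proof}
The element $c$ is a product of $\ell(y)$ reflections, so its fixed space in $V_M$ has codimension at most $\ell(y)$. But this fixed space is zero.
\end{proof}

\begin{ex}
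In the situation of Remark \ref{semi} let $h=5$ and $m=4$, and let $\mu$ be conjugate to $(2,1,1,0,0)$. Then $\langle\rho,\mu-\nu\rangle=5$. The vectors $\frac15(0,6,7,8,4)$ and $\frac15(0,1,7,8,4)$ are admissible, of types $(2,1,1,0,0)$ and $(1,2,1,0,0)$. Both give unimodal cycles, so $\ell(y)=4$ and $\dim\cS_y=3$. They correspond to the two semi-modules with three-dimensional strata that are exhibited for this $\mu$ in \cite{V}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{cover}(2), Theorem \ref{strata}(1) and Lemma \ref{bound} give
$$\dim X_{\mu}(b)\leq\langle\rho,\mu-\nu\rangle-\frac r2.$$
As $X_{\mu}(b)$ is nonempty, some $\cS_y$ is nonempty, and hence so is the finite $W_M$-stable set $\Gamma\cap\Sigma(\mu)$. Apply Proposition \ref{attained} to the orbit of an element of maximal norm in this set. Since $\ell(y)$ depends only on the type, we may take the resulting $y$ to be deep. Then Theorem \ref{strata}(2) shows that $\dim\cS_y\geq\langle\rho,\mu-\nu\rangle-\frac r2$, so the upper bound is attained. Finally, $r=\defe_G(b)$ by Lemma \ref{defect}.
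\end{proof}

\end{document}
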